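# Flat tori and short loxodromics: uniform undistortion beyond cyclic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbott, Hagen, Petyt and Zalloum proved two uniformity theorems for cyclic subgroups, one for actions on injective spaces and one for hierarchically hyperbolic groups (HHGs). We extend the first to finitely generated virtually abelian subgroups, answering two of their questions. For proper cobounded actions on injective spaces we obtain isometrically embedded flats, without local compactness. We extend the second to all finitely generated subgroups. As a consequence, every HHG has locally uniform exponential growth, which answers a question of Abbott, Ng and Spriano.

## 1. Introduction

All actions on metric spaces are by isometries, and $\tau_X(g)=\lim_n d(x,g^nx)/n$. An action is *proper* if the sets $\{g: d(x,gx)\le r\}$ are finite. It is *uniformly proper* if their sizes are bounded by a number $\nu(r)$ independent of $x$. Proper cobounded actions are uniformly proper.

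A $G$-space $X$ *has barycentres* if there are symmetric $G$-equivariant maps $b_k:X^k\to X$ with $b_k(x,\dots,x)=x$ and
$$d\big(b_k(x_1,\dots,x_k),b_k(y_1,\dots,y_k)\big)\le \frac1k\sum_i d(x_i,y_i).$$
Injective metric spaces have barycentres [AHPZ, Lemma 2.4].

The two main results of [AHPZ], Theorems 1.2 and 1.4 there, are as follows.

**(I)** If $G$ acts uniformly properly on an injective space, then its infinite cyclic subgroups are uniformly undistorted and have $\varepsilon$-quasi-axes for all $\varepsilon>0$.

**(II)** If $(G,\mathfrak S)$ is an HHG, there are $n$ and $\tau_0>0$ such that every infinite-order $g$ satisfies $\tau_{\mathcal CU}(g^n)\ge\tau_0$ for some $U\in\mathfrak S$.

We strengthen both.

### Flats

Questions 6.1 and 6.2 of [AHPZ] ask whether, for actions on spaces with barycentres, $\mathbb Z^n$ subgroups are uniformly undistorted and preserve quasiflats of uniform quality. The authors suggest that the answers may be negative. The best previous results are these.

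- Finitely generated abelian subgroups are undistorted, with constants depending on the subgroup ([AHPZ], using [Bu]).
- Descombes and Lang [DL] obtain isometric flats for proper cocompact actions on proper spaces with an equivariant consistent convex bicombing.
- Azuelos and Hagen [AH] answer both questions for HHGs, with quasi-isometry constants depending on the HHG. Their quasiflats also contain hierarchy paths, a property we do not address.

We answer both questions positively in full generality.

**Theorem A.** *Let $G$ act uniformly properly on a space $X$ with barycentres, and let $H\le G$ be virtually $\mathbb Z^n$. Then $H$ acts properly and cocompactly by affine isometries on an $n$-dimensional normed space $\mathbb V_H$, and the following hold.*

1. *For every $\varepsilon>0$ there is an $H$-equivariant map $F:\mathbb V_H\to X$ with*
$$\big|\,d(Fp,Fq)-\|p-q\|\,\big|\le \varepsilon\|p-q\|+\varepsilon\qquad\text{for all }p,q.$$
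2. *If $H\cong\mathbb Z^n$, then $H$ has a basis $a_1,\dots,a_n$ such that, for all $x\in X$ and $k_i\in\mathbb Z$,*
$$d(x,a_1^{k_1}\cdots a_n^{k_n}x)\ \ge\ \kappa_n\sum_i|k_i|\,\tau_X(a_i)\ \ge\ \frac{\kappa_n}{\nu(1)}\sum_i|k_i|.$$
*Here $\kappa_n>0$ depends only on $n$.*
3. *If the action of $G$ is cobounded, then $n$ is bounded independently of $H$, and all abelian subgroups of $G$ are finitely generated.*

By John's theorem, $\mathbb V_H$ is $\sqrt n$-bi-Lipschitz to Euclidean space. So the constant in Question 6.2 can be taken to depend on $n$ alone.

For cobounded actions on injective spaces the error disappears, even if the space is not locally compact. This improves (I) already for cyclic subgroups.

**Theorem B.** *Let $G$ act properly and coboundedly on an injective space $X$.*

1. *For every virtually abelian $H\le G$ there is an $H$-equivariant isometric embedding $\mathbb V_H\to X$. In particular, every element of $G$ has a fixed point or a geodesic axis.*
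2. *Every maximal abelian subgroup of $G$ acts cocompactly by translations on an isometrically embedded copy of some $(\mathbb R^n,\ell^\infty)$.*

Theorem B applies to every HHG, by [HHP]. Coboundedness cannot be dropped (Example 3.3).

### Short loxodromics

Statement (II) is the case $S=\{1,g^{\pm1}\}$ of part (1) of the next theorem. Our proof does not use (II).

**Theorem C.** *For every HHG $(G,\mathfrak S)$ there is $N$ with the following property. Let $S\subset G$ be finite and symmetric with $1\in S$, and let $H=\langle S\rangle$.*

1. *If $H$ is infinite, there are $g\in S^N$ and $U\in\mathfrak S$ with $gU=U$ and $\tau_{\mathcal CU}(g)\ge1$.*
2. *If $H$ is not virtually abelian, then $g$ and $U$ can be chosen so that some $h\in S^N$ satisfies one of the following: $hU$ is transverse to $U$; or $hU=U$ and $h$ does not preserve the pair of endpoints of $g$ in $\partial\mathcal CU$.*

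**Corollary D.** *For every HHG $G$ there is $N'$ such that, for every $S$ as above, either $\langle S\rangle$ is virtually abelian or $S^{N'}$ contains two elements freely generating a free semigroup. In the latter case $\lim_n|S^n|^{1/n}\ge2^{1/N'}$.*

Abbott, Ng and Spriano [ANS] used (II) to prove uniform exponential growth for virtually torsion-free HHGs that are not quasi-isometric to a product $\mathbb Z\times Y$. They asked whether an HHG can be neither virtually abelian nor of uniform exponential growth. Wan and Yang [WY, Corollary 4.9] proved locally uniform exponential growth for colourable HHGs. However, HHGs need not be virtually torsion-free [Hu] or colourable [Hag]. Corollary D needs none of these hypotheses, and shows that the answer to the question is no.

## 2. Proof of Theorem A

Write $\tau=\tau_X$. A finite subgroup fixes the barycentre of any of its orbits, so it has order at most $\nu(0)$. We also recall from [AHPZ, §2] that
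$$\tau(g)\ge 1/\nu(1)\quad\text{for every $g$ of infinite order.}\tag{2.1}$$
Indeed, $g$ moves $b_k(x,gx,\dots,g^{k-1}x)$ by at most $d(x,g^kx)/k$. If (2.1) failed, then for large $k$ the elements $1,g,\dots,g^{\nu(1)}$ would all move this point by at most $1$, which is impossible.

**The normed space.** We may assume $n\ge1$. Let $A\cong\mathbb Z^n$ be a normal subgroup of finite index $m$ in $H$, written additively. On $A$, the function $\tau$ is subadditive and satisfies $\tau(ka)=|k|\tau(a)$. It therefore extends to a seminorm $\|\cdot\|$ on $\mathbb V=\mathbb V_H=A\otimes\mathbb R$, invariant under conjugation by $H$. Every line through $0$ passes arbitrarily close to nonzero points of $A$, so (2.1) shows that this is a norm.

The extension class in $H^2(H/A,A)$ is killed by $m$. Hence the translation action of $A$ extends to an affine action of $H$ on $\mathbb V$ that preserves $\frac1mA$ and whose linear part is conjugation. This action is isometric, proper and cocompact. It preserves $\frac1kA$ whenever $m\mid k$.

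**Lemma 2.1.** *For $x\in X$ and $\eta>0$ there is $C$ such that $d(x,ax)\le(1+\eta)\|a\|+C$ for all $a\in A$.*

*Proof.* The function $|a|=d(x,ax)$ is symmetric and subadditive, so $|a|\le L\|a\|$ for some $L$. If the lemma fails, there are $a_j\to\infty$ with $|a_j|>(1+\eta)\|a_j\|$ such that $a_j/\|a_j\|$ converges to some $u$.

Choose $a\in A\setminus\{0\}$ such that $a/\|a\|$ is within $\eta/(2L)$ of $u$. Put $m_j=\lfloor\|a_j\|/\|a\|\rfloor$. We have
$$|a_j|\le|m_ja|+L\|a_j-m_ja\|,$$
and $|m_ja|/m_j\to\|a\|$. Thus $\limsup|a_j|/\|a_j\|\le1+\eta/2$, a contradiction. ∎

The next two lemmas are in the spirit of the averaging arguments of [DL] and [AHPZ]. The order of choices will matter: we first fix a fine lattice, and then make the Lipschitz constant close to $1$.

**Lemma 2.2.** *Let $\Lambda=\frac1kA$ with $m\mid k$, and let $\theta>0$. There is an $H$-equivariant $(1+\theta)$-Lipschitz map $f:\Lambda\to X$.*

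*Proof.* Put $\eta=\theta/2$. Stabilisers of points of $\Lambda$ are finite, so they fix points of $X$. Hence there is an $H$-equivariant map $f_0:\Lambda\to X$. Since $\Lambda/A$ is finite, Lemma 2.1 gives $C$ with
$$d(f_0p,f_0q)\le(1+\eta)\|p-q\|+C.$$

Let $\Phi=\{u\in\Lambda:\|u\|\le R\}$, and let $f(p)$ be the barycentre of the tuple $(f_0(p+u))_{u\in\Phi}$. The linear parts of elements of $H$ preserve $\Phi$, so $f$ is equivariant.

Fix $v\in\Lambda\setminus\{0\}$. Partition $\Phi$ into maximal strings $u,u+v,\dots,u+(l-1)v$. There are $|\Phi\setminus(\Phi+v)|$ strings, and their lengths $l$ sum to $|\Phi|$. Up to order, the tuples defining $f(p)$ and $f(p+v)$ differ in one entry per string: $f_0(p+u)$ is replaced by $f_0(p+u+lv)$. Therefore
$$d(f(p),f(p+v))\le(1+\eta)\|v\|+C\,\frac{|\Phi\setminus(\Phi+v)|}{|\Phi|}.$$
If $\|v\|\ge C/\eta$, the last term is at most $\eta\|v\|$. For each of the finitely many other $v$, it tends to $0$ as $R\to\infty$. So a large $R$ works. ∎

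**Lemma 2.3.** *Let $\theta\ge0$. Every $A$-equivariant $(1+\theta)$-Lipschitz map $f:\frac1kA\to X$ satisfies $d(fp,fq)\ge(1-k\theta)\|p-q\|$.*

*Proof.* Let $v=q-p$. Since $kv\in A$, and no isometry moves a point by less than its translation length,
$$k\|v\|\le d(f(p),f(p+kv))\le d(fp,fq)+(k-1)(1+\theta)\|v\|.\qquad∎$$

**Proof of Theorem A.** (1) Assume $\varepsilon\le1$ and put $r=\varepsilon/12$. Choose a multiple $k$ of $m$ such that $\Lambda=\frac1kA$ is $r$-dense in $\mathbb V$. Lemmas 2.2 and 2.3, with $\theta=\varepsilon/k$, give an equivariant $f:\Lambda\to X$ with
$$\big|d(fp,fq)-\|p-q\|\big|\le\varepsilon\|p-q\|.$$

For one point $p$ in each $H$-orbit in $\mathbb V$, choose $\lambda\in\Lambda$ with $\|p-\lambda\|\le r$. Let $F(p)$ be the barycentre of $(f(h\lambda))_{h\in\operatorname{Stab}_H(p)}$. This point is fixed by $\operatorname{Stab}_H(p)$ and lies within $4r$ of $f(\lambda)$. Extend $F$ equivariantly. Then
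$$\big|d(Fp,Fq)-\|p-q\|\big|\le 8r+\varepsilon(\|p-q\|+2r)+2r\le\varepsilon\|p-q\|+\varepsilon.$$

(2) Take $A=H$. John's theorem gives a Euclidean norm with $\|v\|\le|v|\le\sqrt n\|v\|$. Hermite's theorem gives a basis of $A$ with $\prod|a_i|\le\gamma_n\operatorname{covol}(A)$, where $\gamma_n$ depends only on $n$. By Hadamard's inequality, each $a_j$ is at Euclidean distance at least $|a_j|/\gamma_n$ from the span of the others. Thus
$$\Big|\sum_i k_ia_i\Big|\ge\max_j|k_j||a_j|/\gamma_n.$$
This gives the first inequality with $\kappa_n=1/(n^{3/2}\gamma_n)$. The second is (2.1).

(3) Suppose that the orbit $Go$ is $D$-dense, and put $R=8D+4$. By volume, the $R$-ball about $0$ in $\mathbb V$ contains $2^n$ points that are pairwise at least $R/2$ apart. Apply (1) with $\varepsilon=1/2$. The images of these points are pairwise more than $2D$ apart and lie within $3R/2+1$ of $F(0)$. They are therefore $D$-close to $2^n$ distinct points of $Go$, all within $2R$ of a single point of $Go$. So $2^n\le\nu(2R)$.

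Now let $B\le G$ be abelian. Its torsion subgroup $B_t$ is finite, since finite subgroups have bounded order. Its rank $n$ is finite by what we just proved. Choose $A\cong\mathbb Z^n$ in $B$. Then $B/B_t$ embeds in $A\otimes\mathbb R$, and the image of $b$ has norm $\tau(b)$. By (2.1) the image is discrete, so $B$ is finitely generated. ∎

## 3. Injective spaces

Let $X$ be injective. Let $\Delta(X)$ be the set of functions $\psi:X\to\mathbb R$ with $\psi(x)+\psi(x')\ge d(x,x')$ for all $x,x'$. We use Dress's retraction; see [La, Propositions 3.1 and 3.7]. It is an $\operatorname{Isom}(X)$-equivariant map $\mathsf p:\Delta(X)\to X$ satisfying
$$d(\mathsf p\psi,x)\le\psi(x),\qquad d(\mathsf p\psi,\mathsf p\psi')\le\sup|\psi-\psi'|.$$
Combined with a McShane-type extension formula, it removes additive errors.

**Lemma 3.1.** *Let a group $H$ act on $X$ and on a metric space $Y$. Suppose there are $x_0\in X$, $y_0\in Y$ and $C$ such that $d(x_0,hx_0)\le d(y_0,hy_0)+C$ for all $h\in H$. Then there is an $H$-equivariant $1$-Lipschitz map $Y\to X$.*

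*Proof.* Set
$$\psi_y(x)=C/2+\inf_{h\in H}\big(d(y,hy_0)+d(hx_0,x)\big).$$
For all $h,h'$ we have $C+d(y,hy_0)+d(y,h'y_0)\ge d(hx_0,h'x_0)$. Hence $\psi_y\in\Delta(X)$. Also $\psi_{hy}(hx)=\psi_y(x)$ and $\sup|\psi_y-\psi_{y'}|\le d(y,y')$. So $y\mapsto\mathsf p\psi_y$ is the required map. ∎

For a finite symmetric set $T\ni1$ of isometries of a metric space $Z$, put
$$\ell_Z(T)=\lim_n\frac1n\max_{g\in T^n}d(z,gz).$$
This is the asymptotic joint displacement of [BF]. It is independent of $z\in Z$.

**Corollary 3.2.** *If $X$ is injective, then $\inf_x\max_{t\in T}d(x,tx)=\ell_X(T)$.*

*Proof.* The inequality $\ge$ is the triangle inequality. Given $\lambda>\ell_X(T)$, apply Lemma 3.1 to $Y=\langle T\rangle$, equipped with $\lambda$ times its word metric. Each $t\in T$ moves the image of $1$ by at most $\lambda$. ∎

**Proof of Theorem B.** Let the orbit $Go$ be $D$-dense. By Theorem A(3), virtually abelian subgroups of $G$ are finitely generated.

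(1) Theorem A(1) gives points $x_j\in X$ with
$$d(x_j,hx_j)\le(1+1/j)\|h\cdot0\|+1/j\qquad\text{for all }h\in H.$$
Choose $g_j\in G$ with $d(g_jx_j,o)\le D$. By properness, for each fixed $h$ the elements $g_jhg_j^{-1}$ lie in a finite set. Since $H$ is finitely generated, there is an infinite set $J$ of indices on which the homomorphism $h\mapsto g_jhg_j^{-1}$ is independent of $j$.

Fix $i\in J$ and put $x_0=g_i^{-1}o$. For all $j\in J$,
$$d(x_0,hx_0)=d(o,g_jhg_j^{-1}o)\le d(x_j,hx_j)+2D.$$
Letting $j\to\infty$ gives $d(x_0,hx_0)\le\|h\cdot0\|+2D$. Lemma 3.1 now provides an equivariant $1$-Lipschitz map $f:\mathbb V_H\to X$. By Lemma 2.3 with $\theta=0$, it is isometric on $A\otimes\mathbb Q$, and hence everywhere.

(2) Let $B$ be a maximal abelian subgroup. It acts on $\mathbb V=\mathbb V_B$ by translations. Let $f:\mathbb V\to X$ be given by (1), and put
$$\operatorname{Min}=\{x\in X:d(x,bx)\le\tau(b)\text{ for all }b\in B\}\supset f(\mathbb V).$$

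A standard centraliser argument shows that $\operatorname{Min}$ lies in a bounded neighbourhood of $f(\mathbb V)$. Indeed, let $s_1,\dots,s_l$ generate $B$. If $go$ is $D$-close to $\operatorname{Min}$, then properness leaves finitely many possibilities for the tuple $(g^{-1}s_ig)_i$. If $g$ and $g'$ give the same tuple, then $g'g^{-1}$ centralises $B$, so it lies in $B$. Thus $\operatorname{Min}$ lies in the $D$-neighbourhood of finitely many $B$-orbits, and hence in the $C$-neighbourhood of $f(\mathbb V)$ for some $C$.

Consider finitely many pairwise intersecting closed balls in $\mathbb V$, with centres $p_i$ and radii $r_i$. For $t>0$, the function
$$\psi=\min_i\big(tr_i+d(f(tp_i),\cdot)\big)$$
belongs to $\Delta(X)$. It satisfies $\sup|b\psi-\psi|\le\tau(b)$ for all $b\in B$, so $\mathsf p\psi\in\operatorname{Min}$. Hence $\mathsf p\psi$ is $C$-close to some point $f(tq_t)$, and $\|q_t-p_i\|\le r_i+C/t$ for all $i$. Any accumulation point of $q_t$ as $t\to\infty$ lies in all the balls.

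By compactness, every family of pairwise intersecting closed balls in $\mathbb V$ has a common point. By Nachbin's theorem [Na], a finite-dimensional normed space with this property is linearly isometric to $(\mathbb R^n,\ell^\infty)$. ∎

Nachbin's theorem is used in a similar way in [Ho, Hae]. Part (2) can be compared with the hierarchical quasiconvexity of highest abelian subgroups of HHGs proved in [AH].

**Example 3.3.** Give $\mathbb Z$ the metric $|i-j|+\sqrt{|i-j|}$, and let $X$ be its injective hull. The unit translation $g$ extends to $X$ with $\tau(g)=1$, so $\langle g\rangle$ acts uniformly properly. But $d(x,g^nx)-n\to\infty$ for every $x$. Thus the multiplicative error in Theorem A(1) cannot be removed, and Theorem B fails without coboundedness.

## 4. Background on HHGs

From now on $(G,\mathfrak S)$ is an HHG, as in [AHPZ, Definition 3.2], with word metric $d_G$. The group acts on the set $\mathfrak S$ of *domains*, preserving nesting $\sqsubseteq$, orthogonality $\perp$ and transversality $\pitchfork$. There is a unique $\sqsubseteq$-maximal domain.

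Each domain $U$ has a geodesic space $\mathcal CU$ and a uniformly coarsely Lipschitz projection $\pi_U:G\to\mathcal CU$. Elements $g$ induce isometries $\mathcal CU\to\mathcal C(gU)$. These are compatible with composition, with the projections, and with the sets $\rho$ below. Since $G$ acts freely on itself, we may take the projections to be point-valued. We write $d_U$ and $\tau_U$ for distance and translation length in $\mathcal CU$, and omit $\pi_U$ inside distances.

There are constants $E,c\ge1$ for which the following hold. Facts (H1)–(H7) are from [BHS]; see also [AHPZ, §3].

**(H1)** Gromov products in $\mathcal CU$ satisfy $(u|w)_o\ge\min\{(u|v)_o,(v|w)_o\}-E$. The image of $\pi_U$ is $E$-dense.

**(H2)** Nested chains and pairwise orthogonal sets have at most $c$ elements. In particular, distinct domains in one $G$-orbit are orthogonal or transverse.

**(H3)** If $V\pitchfork U$ or $V\sqsubsetneq U$, there is a nonempty set $\rho^V_U\subset\mathcal CU$ of diameter at most $E$. If $V\pitchfork U$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\le E$ for all $x\in G$. If $V\sqsubsetneq W\sqsubsetneq U$, then $d_U(\rho^V_U,\rho^W_U)\le E$.

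**(H4)** *Bounded geodesic image.* If $V\sqsubsetneq U$ and $d_V(x,y)>E$, then every geodesic from $\pi_Ux$ to $\pi_Uy$ passes within $E$ of $\rho^V_U$.

**(H5)** *Large links.* Given $x,y,U$, there are at most $Ed_U(x,y)+E$ domains properly nested in $U$ such that every $V\sqsubsetneq U$ with $d_V(x,y)>E$ is nested in one of them.

**(H6)** *Passing up.* For every $C$ there is a positive integer $P(C)$ as follows. If $P(C)$ distinct domains $V_i\sqsubsetneq U$ satisfy $d_{V_i}(x,y)>E$, then $d_W(x,y)>C$ for some $W$ with $V_i\sqsubsetneq W\sqsubseteq U$ for some $i$.

**(H7)** *Distance formula.* For each $\theta\ge E$ there is $C_0$ such that, for all $x,y$, the following sum has finitely many terms and
$$d_G(x,y)\le C_0\Big(1+\sum_{U:\,d_U(x,y)\ge\theta}d_U(x,y)\Big).$$

**(H8)** Let $\operatorname{Big}(g)$ be the set of $U$ for which $\pi_U\langle g\rangle$ is unbounded. Then $g^{c!}$ fixes each $U\in\operatorname{Big}(g)$ and is loxodromic on $\mathcal CU$. For every $y\in G$,
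$$\sup_{W\notin\operatorname{Big}(g)}\operatorname{diam}\pi_W(\langle g\rangle y)<\infty.$$
This is from [DHS]; see [AHPZ, Lemma 3.8 and Proposition 3.10].

**(H9)** *Helly property.* For $Y\subset G$, let $\operatorname{hull}_U(Y)$ be the union of all geodesics in $\mathcal CU$ with endpoints in $\pi_U(Y)$. Let $\mathcal Y$ be a family of nonempty, pairwise intersecting subsets of $G$, one of which is finite. Then there is $x\in G$ with $d_U(x,\operatorname{hull}_U(Y))\le E$ for all $U\in\mathfrak S$ and all $Y\in\mathcal Y$.

To obtain (H9), fix a large $\theta$ and consider the sets
$$\{x:d_U(x,\operatorname{hull}_U(Y))\le\theta\text{ for all }U\}\supset Y.$$
They are uniformly hierarchically quasiconvex [BHS, Lemma 6.2]. The coarse Helly theorem [HHP, Theorem 3.5] says that, for any finite pairwise intersecting family of such sets, some point is $R$-close to all of them. Here $R$ is independent of the family and of its size. The set associated with a finite $Y$ is bounded, so its $R$-neighbourhood in $G$ is finite. Hence one point works for all of $\mathcal Y$. Now project to $\mathcal CU$ and enlarge $E$.

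We also use three standard facts about the spaces $\mathcal CU$. First, a geodesic from $u$ to $v$ stays at distance at least $(u|v)_o$ from $o$. Second, every isometry $g$ and point $p$ satisfy
$$\tau_U(g)\ge d(p,gp)-2(gp\,|\,g^{-1}p)_p-2E;\tag{4.1}$$
see for example [OR].

Third, suppose that a group $\Gamma$ acts on $\mathcal CU$ and fixes a boundary point. The associated homogeneous Busemann quasimorphism has absolute value $\tau_U$, and its defect is bounded in terms of $E$ (see [Ma, §4] and [CCMT, §3]). So there is $C_1=C_1(E)$ such that
$$\tau_U(g)\le C_1n\quad\text{whenever $g$ is a product of $n$ commutators in $\Gamma$.}\tag{4.2}$$

## 5. Flipping and skewering

We adapt the notions of flipping and skewering introduced for cube complexes by Caprace and Sageev [CS]. Put $K=100E$.

An *arrow in $U$* is a triple $\alpha=(U,p,q)$ with $p,q\in\mathcal CU$ and $d(p,q)\ge3K$. Its height function is $\chi(u)=(u|q)_p$. This is $1$-Lipschitz, with $\chi(p)=0$ and $\chi(q)=d(p,q)$. For $y\in G$ write $\chi(y)=\chi(\pi_Uy)$, and set
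$$\alpha_1=\{y\in G:\chi(y)\le K\},\qquad\alpha_2=\{y\in G:\chi(y)\le2K\}.$$
We say that an element $g\in G$

- *flips* $\alpha$ if $g\alpha_2\cap\alpha_2=\emptyset$;
- *skewers* $\alpha$ if $g\alpha_2\subset\alpha_1$;
- *flips at* $x\in G$ if it flips some arrow of the form $(U,\pi_Ux,q)$.

By equivariance, $g$ flips at $sx$ if and only if $s^{-1}gs$ flips at $x$.

If $g$ skewers $\alpha$, so do its positive powers. Hence every $y\in\alpha_2\setminus\alpha_1$ satisfies
$$\chi(g^ny)\le K\quad\text{and}\quad\chi(g^{-n}y)>2K\qquad(n\ge1).\tag{5.1}$$
Such a $y$ exists by (H1).

**Lemma 5.1.** *Suppose that $g$ skewers $\alpha=(U,p,q)$ and $gU=U$. Then $\tau_U(g)\ge1$. Moreover, an element $a$ that fixes $U$ and the attracting point of $g$ does not flip $\alpha$.*

*Proof.* Choose $u$ on a geodesic $[p,q]$ with $\chi(u)=3K/2$, and choose $y\in G$ with $d_U(y,u)\le E$. By (5.1), $\chi(gu)\le K+E$ and $\chi(g^{-1}u)\ge2K-E$. In particular $d(u,gu)\ge49E$.

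For every $z$ we have $(z|p)_u-(z|q)_u=\chi(u)-\chi(z)$. So $(gu|p)_u$ and $(g^{-1}u|q)_u$ are both at least $49E$. Since $(p|q)_u=0$, two applications of (H1) give $(gu|g^{-1}u)_u\le2E$. By (4.1), $\tau_U(g)\ge43E\ge1$.

The projections of $g^ny$ and of $ag^ny$ converge to the same boundary point, so their Gromov product at $p$ tends to infinity. Since $\chi(g^ny)\le K$, (H1) gives $\chi(ag^ny)\le K+E$ for large $n$. Thus $ag^ny\in a\alpha_2\cap\alpha_2$. ∎

Part (a) of the next lemma is a variant of the passing-up argument in [AHPZ, §4].

**Lemma 5.2.** *There is $\tau_1>0$, depending only on $(G,\mathfrak S)$, with the following property. Suppose that $g_0$ skewers an arrow in $V$, and let $g=g_0^{c!}$. Then there is $U\sqsupseteq V$ such that:*

*(a) $gU=U$ and $\tau_U(g)\ge\tau_1$;*

*(b) if $U\ne V$, and $\Gamma\ni g$ is a subgroup fixing $U$ and both endpoints of $g$ in $\partial\mathcal CU$, then $g\notin[\Gamma,\Gamma]$.*

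*Proof.* Put $P=P(K+2E)$ and $\tau_1=1/(EP)\le1$.

Suppose first that $g^jV=V$ for some $j\ge1$. Lemma 5.1, applied to $g^j$, gives $V\in\operatorname{Big}(g_0)$. Then $gV=V$ by (H8), and $\tau_V(g)\ge1$ by Lemma 5.1. We take $U=V$.

From now on assume that the domains $g^iV$ are pairwise distinct. Fix $y$ as in (5.1), so that
$$d_V(g^{-m}y,g^ny)>K\qquad(m,n\ge1).\tag{5.2}$$

*Finding $U$.* By (5.2), $d_{g^iV}(y,g^ny)>K$ for $0<i<n$. Let $C$ exceed the supremum in (H8) for $g_0$ and $y$. Take $n>P(C)$ and apply (H6) in the maximal domain. This gives $U\in\operatorname{Big}(g_0)$ with $g^iV\sqsubsetneq U$ for some $i$. Since $gU=U$, we have $V\sqsubsetneq U$. By (H8), $g$ is loxodromic on $\mathcal CU$. Let $\xi^-$ and $\xi^+$ be its repelling and attracting points.

*Widths.* For $W\sqsubsetneq U$ define
$$w(W)=\sup\ \limsup_j d_W(y_j,z_j),$$
where the supremum is over all sequences in $G$ with $\pi_Uy_j\to\xi^-$ and $\pi_Uz_j\to\xi^+$. The function $w$ is invariant under every element fixing $U$, $\xi^-$ and $\xi^+$. By (5.2), $w(V)\ge K$.

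For every bounded $\Omega\subset\mathcal CU$ there is $n_0$ such that
$$\big|w(W)-d_W(g^{-m}y,g^ny)\big|\le2E\quad\text{if }\rho^W_U\subset\Omega\text{ and }m,n\ge n_0.\tag{5.3}$$
Indeed, by (H1) we can choose $n_0$ as follows. For $n\ge n_0$ and any sequence $z_j$ as above, geodesics from $\pi_U(g^ny)$ to $\pi_Uz_j$ stay more than $E$ from $\Omega$ once $j$ is large. Then $d_W(g^ny,z_j)\le E$ by (H4). The same argument applies at $\xi^-$, which proves (5.3).

Let $\mathcal V=\{W\sqsubsetneq U:w(W)\ge K\}$. This set contains $V$. The group $\langle g\rangle$ acts freely on it, because a loxodromic cannot preserve a bounded set $\rho^W_U$.

*Proof of (a).* Choose a $\sqsubseteq$-maximal $V'\in\mathcal V$. Let $\Omega$ be the closed $2E$-neighbourhood of $\rho^{V'}_U$, and take $n_0$ as in (5.3). By (H3), $\rho^W_U\subset\Omega$ whenever $V'\sqsubseteq W\sqsubsetneq U$. For $n_0\le i\le n-n_0$, translating (5.3) by $g^i$ and using maximality gives
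$$d_{g^iV'}(y,g^ny)\ge K-2E>E,$$
$$d_W(y,g^ny)<K+2E\quad\text{whenever }g^iV'\sqsubsetneq W\sqsubsetneq U.$$
By (H6), at most $P$ of these domains $g^iV'$ are nested in any one domain properly nested in $U$. By (H5),
$$n-2n_0\le P\big(Ed_U(y,g^ny)+E\big).$$
Dividing by $n$ and letting $n\to\infty$ gives $\tau_U(g)\ge\tau_1$.

*Proof of (b).* We first show that $\mathcal V$ consists of finitely many $\langle g\rangle$-orbits. Let $W\in\mathcal V$. By (5.3) and (H4), for large $n$ the set $\rho^W_U$ is $E$-close to a geodesic from $\pi_U(g^{-n}y)$ to $\pi_U(g^ny)$. By the Morse lemma, all these geodesics lie in a fixed neighbourhood of $\langle g\rangle\pi_Uy$.

So there is a bounded set $\Omega$ such that every $\langle g\rangle$-orbit in $\mathcal V$ contains some $W$ with $\rho^W_U\subset\Omega$. For the corresponding $n_0$, all such $W$ satisfy $d_W(g^{-n_0}y,g^{n_0}y)\ge K-2E$. There are finitely many of them by (H7).

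Let $V_1,\dots,V_r$ represent the orbits, and put
$$\mathcal V^+=\{g^iV_j:i\ge0,\ 1\le j\le r\}.$$
Along any sequence of distinct domains $W$ in $\mathcal V^+$, the sets $\rho^W_U$ tend to $\xi^+$. Along any such sequence in $\mathcal V\setminus\mathcal V^+$, they tend to $\xi^-$. Since $\Gamma$ preserves $\mathcal V$ and fixes $\xi^\pm$, the symmetric difference of $\gamma\mathcal V^+$ and $\mathcal V^+$ is finite for every $\gamma\in\Gamma$.

The usual index of a commensurated subset,
$$\iota(\gamma)=\sum_{W\in\mathcal V}\big(\mathbf 1_{\mathcal V^+}-\mathbf 1_{\gamma\mathcal V^+}\big)(W),$$
is therefore a homomorphism $\Gamma\to\mathbb Z$. It satisfies $\iota(g)=r\ne0$. ∎

**Lemma 5.3.** *Let $g,x,x'\in G$ and $U\in\mathfrak S$.*

*(a) If $gU=U$ and $g$ does not flip at $x$, then $d_U(x,gx)\le\tau_U(g)+7K$.*

*(b) If $gU\pitchfork U$, $d_U(x,x')\ge12K$, and $g$ flips at neither $x$ nor $x'$, then $g$ skewers an arrow in $U$.*

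*Proof.* (a) Let $p=\pi_Ux$, and suppose that $d(p,gp)>\tau_U(g)+7K$. By (4.1), $(gp|g^{-1}p)_p>3K$. Consider the arrow $(U,p,gp)$. If $\chi(u)\le2K$, then (H1) gives $(u|g^{-1}p)_p\le2K+E$. Hence
$$\chi(gu)=d(p,gp)-(u|g^{-1}p)_p>2K.$$
So $g$ flips this arrow, a contradiction.

(b) Choose points $r^\pm\in\rho^{g^{\pm1}U}_U$. Apply (H3) to $U$ and $g^{-1}U$, and translate by $g$. This gives, for all $y\in G$,
$$d_U(y,r^-)>2E\ \Longrightarrow\ d_U(gy,r^+)\le2E.$$
If $\alpha$ is any arrow of the form $(U,p,r^-)$, then every $y\in\alpha_2$ has $d_U(y,r^-)\ge K$. So $g\alpha_2$ projects into the closed $2E$-ball about $r^+$.

If $d(r^+,r^-)\ge3K$, it follows that $g$ skewers $(U,r^+,r^-)$.

Otherwise, choose $p\in\{\pi_Ux,\pi_Ux'\}$ with $d(p,r^-)\ge6K$, and take $\alpha=(U,p,r^-)$. On $g\alpha_2$ we have $\chi\ge6K-3K-2E>2K$. So $g$ flips at $x$ or at $x'$, a contradiction. ∎

## 6. Proofs of Theorem C and Corollary D

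The following proposition is the main step. It produces a short element with definite translation length on a domain outside a prescribed set $\mathcal L$.

**Proposition 6.1.** *There are integers $M,N_0$, depending only on $(G,\mathfrak S)$, with the following property.*

*Let $\Gamma\le G$, and let $\mathcal L$ be a set of at most $c$ domains. Assume that, for each $U\in\mathcal L$, the group $\Gamma$ fixes $U$ and fixes two distinct points of $\partial\mathcal CU$. Let $T_0\subset\Gamma$ have exactly $M$ elements. If $\mathcal L\ne\emptyset$, assume that each of them is a commutator of two elements of $\Gamma$. Put $T=T_0\cup T_0^{-1}\cup\{1\}$.*

*Then there are $g\in T^{N_0}$ and $U\notin\mathcal L$ with $gU=U$ and $\tau_U(g)\ge1$.*

*Proof.* For now let $M$ be arbitrary. Let $\Gamma_0$ be the intersection of the kernels of all homomorphisms $\langle T\rangle\to\operatorname{Sym}(c)$. Its index in $\langle T\rangle$ is at most $I=(c!)^{(c!)^M}$. Put
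$$k=6I+2c,\qquad N_0=2k\cdot c!\cdot\lceil1/\tau_1\rceil.$$
Suppose that the conclusion fails. We will bound $M$ by a constant depending only on $(G,\mathfrak S)$. Any larger $M$ then satisfies the proposition.

Note that if $U\in\mathcal L$ and an element of $\Gamma$ is loxodromic on $\mathcal CU$, then its endpoints are the two points fixed by $\Gamma$.

**Step 1: no element of $T^{2k}$ skewers an arrow in a domain $V\notin\mathcal L$.**

Suppose that $g_0$ does, and let $U$ be given by Lemma 5.2. The element $g_0^{c!\lceil1/\tau_1\rceil}\in T^{N_0}$ fixes $U$ and has translation length at least $1$ there. So $U\in\mathcal L$. In particular, $U\ne V$ and $\mathcal L\ne\emptyset$. Then $g_0^{c!}\in[\Gamma,\Gamma]$, contradicting Lemma 5.2(b).

Together with Lemma 5.1 for the domains in $\mathcal L$, this shows that no arrow is both skewered by an element of $T^{2k}$ and flipped by an element of $T^k$.

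**Step 2: there is $x\in G$ at which no element of $T^k$ flips.**

Let $\mathcal F$ be the set of arrows flipped by elements of $T^k$. Suppose that $a,b\in T^k$ flip $\alpha,\beta\in\mathcal F$ respectively. If $\alpha_1\cup\beta_1=G$, then
$$a\alpha_2\subset G\setminus\alpha_2\subset\beta_2,\qquad b\beta_2\subset G\setminus\beta_2\subset\alpha_1.$$
So $ba$ skewers $\alpha$, which is impossible by Step 1. Hence the sets $G\setminus\alpha_1$, for $\alpha\in\mathcal F$, pairwise intersect. Each also meets the finite set $T^k$, because $1$ and $a$ cannot both lie in $\alpha_1$.

Apply (H9) to these sets together with $T^k$, obtaining a point $x$. Let $\alpha=(U,p,q)\in\mathcal F$. By (H1), any two points of height greater than $K$ have Gromov product greater than $K-E$ at $p$. So $\operatorname{hull}_U(G\setminus\alpha_1)$ is at distance at least $K-E>E$ from $p$. Thus $\pi_Ux\ne p$, as required.

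**Step 3: there is $C_2$, depending only on $(G,\mathfrak S)$, such that $d_G(x,sx)\le C_2I$ for all $s\in\Gamma_0\cap T^{3I}$.**

Fix such an $s$, and let $U$ satisfy $d_U(x,sx)\ge12K$. We claim that $sU=U$. This is clear if $U\in\mathcal L$, so suppose $U\notin\mathcal L$.

An element $g\in T^{2c}$ flips at neither $x$ nor $sx$, since $g$ and $s^{-1}gs$ lie in $T^k$. By Lemma 5.3(b) and Step 1, $gU$ is not transverse to $U$. By (H2), the set $T^cU$ is therefore pairwise orthogonal and has at most $c$ elements. So two consecutive terms of
$$\{U\}\subset TU\subset\dots\subset T^cU$$
coincide. It follows that the whole orbit $\langle T\rangle U$ has at most $c$ elements. Hence $\Gamma_0$ fixes $U$, which proves the claim.

Lemma 5.3(a) now gives
$$12K\le d_U(x,sx)\le\tau_U(s)+7K.$$
Thus $\tau_U(s)\ge1$. Since $s\in T^{N_0}$, this forces $U\in\mathcal L$. Then (4.2) gives $\tau_U(s)\le3IC_1$.

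Apply (H7) with $\theta=12K$. At most $c$ domains contribute, so
$$d_G(x,sx)\le C_0\big(1+c(3IC_1+7K)\big)\le C_2I,$$
where $C_2=C_0(1+3cC_1+7cK)$.

**Step 4: bounding $M$.**

Every right coset of $\Gamma_0$ in $\langle T\rangle$ meets $T^I$. Let $g=t_1\cdots t_n$ with $t_j\in T^I$. Choose $r_j\in T^I\cap\Gamma_0t_1\cdots t_j$, with $r_0=1$. Then
$$g=s_1\cdots s_nr_n,\qquad\text{where }s_j=r_{j-1}t_jr_j^{-1}\in\Gamma_0\cap T^{3I}.$$
By Step 3, every $g\in T^{nI}$ therefore satisfies
$$d_G(x,gx)\le nIC_2+\max_{r\in T^I}d_G(x,rx).$$
Hence $\ell_G(T)\le C_2$. This bound no longer involves $I$.

By [HHP, Corollary 3.8 and Lemma 3.10], $G$ acts properly and coboundedly on an injective space $X$. Fix such an action independently of $T$, with properness function $\nu$ and a $\mu$-Lipschitz orbit map $G\to X$. Then $\ell_X(T)\le\mu C_2$. By Corollary 3.2, some point of $X$ is moved at most $\mu C_2+1$ by every element of $T$. Thus $M\le\nu(\mu C_2+1)$. ∎

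Below we use Schreier's lemma in this form: a subgroup of index at most $m$ in $\langle S\rangle$ is generated by its intersection with $S^{2m}$.

**Proof of Theorem C.** (1) If $H$ is infinite, then $|S^M|\ge M$. Apply Proposition 6.1 with $\Gamma=H$, $\mathcal L=\emptyset$ and $T_0\subset S^M$.

(2) Call a domain $U$ *lineal* if its $H$-orbit is finite, and $\operatorname{Stab}_H(U)$ contains a loxodromic of $\mathcal CU$ and preserves its pair of endpoints. All loxodromics in $\operatorname{Stab}_H(U)$ then have this same pair of endpoints. Let $\mathcal L$ be the set of lineal domains. It is $H$-invariant.

Distinct $U,V\in\mathcal L$ are orthogonal. Otherwise, after possibly exchanging them, $\rho^V_U$ is defined. A positive power of a loxodromic in $\operatorname{Stab}_H(U)$ would fix $V$, and hence preserve the bounded set $\rho^V_U$. This is impossible, so $|\mathcal L|\le c$.

Let $\Gamma\le H$ be the subgroup fixing every $U\in\mathcal L$ and both of its distinguished boundary points. Its index is at most $m=(2c)!$, so it is generated by $S_1=\Gamma\cap S^{2m}$.

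Some $s\in S_1$ has infinite conjugacy class in $\Gamma$. Otherwise the centre of $\Gamma$ would have finite index, and $H$ would be virtually abelian. For this $s$, the sets $\{asa^{-1}:a\in S_1^j\}$ increase strictly with $j$. So there are $M$ distinct commutators $asa^{-1}s^{-1}$ with $a\in S_1^M$.

Apply Proposition 6.1 to these commutators. We obtain $g\in S^{2m(2M+2)N_0}$ and a domain $U$ that is not lineal, with $gU=U$ and $\tau_U(g)\ge1$.

If $hU\pitchfork U$ for some $h\in S^{2c}$, we are done. Otherwise, as in Step 3, the orbit $HU$ has at most $c$ elements. Then $\operatorname{Stab}_H(U)$ is generated by elements of $S^{2c}$. Since $U$ is not lineal, one of these generators does not preserve the pair of endpoints of $g$. All the word lengths above are bounded in terms of $(G,\mathfrak S)$ alone. ∎

**Proof of Corollary D.** Take $g,h,U$ from Theorem C(2), and put $g'=hgh^{-1}$. We conclude by ping-pong, as in [ANS].

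Suppose that $hU=U$. Then $g$ and $g'$ have translation length at least $1$ on $\mathcal CU$ and have different pairs of endpoints. We use [BF, Proposition 11.1]. It says that two loxodromics of a $\delta$-hyperbolic space, with different pairs of endpoints and translation lengths greater than $10000\delta$, generate a free semigroup after possibly replacing one or both by their inverses. This applies to $g^j$ and $g'^j$ for some $j$ depending only on $E$.

Suppose instead that $hU\pitchfork U$. The sets
$$Y=\{y\in G:d_U(y,\rho^{hU}_U)>E\},\qquad Y'=\{y\in G:d_{hU}(y,\rho^U_{hU})>E\}$$
are nonempty, and they are disjoint by (H3). The set $\pi_U(G\setminus Y)$ has diameter at most $3E$, while $g^i$ moves every point of $\mathcal CU$ by at least $|i|$. So $g^iY'\subset Y$ whenever $|i|>3E$. In the same way, $g'^iY\subset Y'$. Hence $g^j$ and $g'^j$ freely generate a free group for $j=\lfloor3E\rfloor+1$.

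In both cases the two elements have uniformly bounded $S$-length. ∎
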